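\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}{\mathbf m}
\newcommand{\kk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\LT}{\mathscr L}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
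\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Superbosonisation with conical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superbosonisation identity expresses a push-forward of the flat Berezinian as the integral of a power of the superdeterminant over a symmetric superspace. We replace this power by a conical superfunction, with an arbitrary complex multi-parameter and an arbitrary ordering of bosons and fermions, and determine exactly when the identity holds, for orthogonal, unitary and symplectic symmetry. In particular, each flavour may have its own number of colours. The proof rests on an entire family of Riesz superdistributions. For every parameter, we find the support and all colour dimensions from which the superdistribution is a push-forward.
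\end{abstract}

\maketitle

\section{Introduction}

In the supersymmetry method of random matrix theory, a ratio of characteristic polynomials is written as a Gaussian integral over a rectangular supermatrix $v$. Its $p|q$ rows, the \emph{flavours}, correspond to the factors of the ratio. The number $n$ of its columns, the \emph{colours}, is the size of the random matrix. For an invariant ensemble, the averaged integrand depends only on $Q(v)=vv^*$. Superbosonisation makes this matrix the variable of integration. For unitary symmetry and $n\geq p$, it reads
\begin{equation}\label{eq:old}
\int|Dv|\,f(Q(v))=C\int_\Omega|Dy|\,\Ber(y)^nf(y),
\end{equation}
where $\Omega$ is a supermanifold over $\Herm^+(p)\times\mathrm U(q)$.

This formula and its orthogonal and symplectic versions are due to Sommers \cite{Som} and Littelmann--Sommers--Zirnbauer \cite{LSZ}. Substitutes for $n<p$ were given by Bunder \emph{et al.}~\cite{BEKYZ} and by Kieburg--Sommers--Guhr \cite{KSG}, who also admit fermionic colours. Alldridge and Shaikh \cite{AS} recognised the right-hand side of Equation \eqref{eq:old} as a Riesz superdistribution, and proved the formula as an identity of tempered superdistributions by comparing Laplace transforms. In Ref.~\cite{AS2}, they announced an analytic continuation in the scalar $n$. Their proof involves conical superfunctions $\Delta_\mm$ with $p+q$ parameters, but their identity concerns only $\Delta_{(n,\dots,n)}=\Ber^n$.

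\bigskip\noindent
We settle the corresponding question for all $\mm\in\C^{p+q}$ and all three Dyson indices $\beta=1,2,4$. The bosonic and fermionic flavours, indexed by sets $B$ and $F$, may be interleaved in any order; this is the choice of a Borel subsupergroup. Let $p_j$ and $q_j$ count the bosonic and the fermionic indices less than $j$. Starting from $k_0=0$, apply the following rule for $j=1,\dots,p+q$:
\begin{equation}\label{eq:rule}
\begin{aligned}
j\in B&:\quad k_j=k_{j-1}\text{ if }m_j=k_{j-1},\text{ and }k_j=k_{j-1}+1\text{ otherwise};\\
j\in F&:\quad\text{require }m_j-k_{j-1}\in\N=\{0,1,2,\dots\},\text{ and put }k_j=m_j.
\end{aligned}
\end{equation}
Call $\mm$ \emph{admissible} if all the requirements are met.

For every $\mm$, there is a Riesz superdistribution $R_\mm$ with Laplace transform $\Delta_\mm(x^{-1})$, and it is the push-forward of an explicitly weighted flat Berezinian. Theorem \ref{th:main} states that $R_\mm$ is given by an absolutely convergent integral over $\Omega$ \emph{if and only if} $\mm$ is admissible and $\re m_j>p_j$ for all $j\in B$. In that case,
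\begin{equation}\label{eq:new}
\pair{R_\mm}f=\frac1{\Gamma_\Omega(\mm)}\int_\Omega|Dy|\,\Delta_\mm(y)f(y),
\end{equation}
where, with $u_j=\frac\beta2(m_j-p_j)+q_j$ for $j\in B$ and $u_j=p_j-m_j-\frac2\beta q_j$ for $j\in F$,
\begin{equation}\label{eq:gamma}
\Gamma_\Omega(\mm)=\prod_{j\in B}(\beta/2)^{-u_j}\,\Gamma(u_j)\prod_{j\in F}\frac1{\Gamma(1-u_j)}.
\end{equation}
The other admissible parameters have a formula with the same compact fermionic domain (Corollary \ref{cor:boundary}). For inadmissible parameters, no compact fermionic domain is possible, but an open cycle serves instead (Remark \ref{rem:contour}).

If $\mm$ is a weakly increasing sequence in $\N$, then the left-hand side of Equation \eqref{eq:new} is $\int|Dv|\,f(vv^*)$, taken over the staircase matrices whose $j$th row has $m_j$ entries. Constant sequences give Equation \eqref{eq:old}. General ones give ratios of characteristic polynomials of nested submatrices of a random matrix (Corollary \ref{cor:minors}).

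The necessity of admissibility is one instance of a support theorem for all $\mm$. We attach to $\mm$ a chain of Young diagrams $Y_1\subseteq\dots\subseteq Y_{p+q}$, possibly infinite. Their infinite rows and columns give the ranks of the leading blocks on the support of $R_\mm$. The boxes outside $Y_{p+q}$ are precisely the colour dimensions $k|l$ from which $R_\mm$ is a push-forward.

For $q=0$, the entire family $R_\mm$ and its construction in triangular coordinates go back to Gindikin \cite{Gin}; see also Ref.~\cite{FK}. Its positive members are described as measures on orbits by Ishi \cite{Ishi}, and as images under quadratic maps by Graczyk--Ishi \cite{GI}; compare also Ref.~\cite{Has}. Our left-hand side is modelled on these constructions. Even for $q=0$, we know of no reference for the support at an arbitrary complex multi-parameter.

\bigskip\noindent
Section \ref{sec:sbos} defines both sides of the identity and proves the theorem, up to two deferred steps. The Laplace transform of the right-hand side is computed in Section \ref{sec:laplace}, by comparing $\Omega$ with a real cone. The supports are determined in Section \ref{sec:support}. Appendix \ref{app:poly} collects the facts on polynomials that are used there.

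\section{The superbosonisation identity}\label{sec:sbos}

\subsection{Preliminaries}

We use the language of \emph{cs} manifolds and tempered superdistributions as in Ref.~\cite{AS}. Matrices are understood to be $S$-valued points, and the \emph{body} of a matrix is its reduction modulo nilpotents. In Berezin integrals, the odd variables are integrated first, in the coordinates displayed. The letter $c$ denotes non-zero constants independent of $\mm$.

Let $\F$ be $\R$, $\C$ or $\mathbb H$, of real dimension $\beta$. Its centraliser $\F'$ in $\mathbb H$ has dimension $\beta'=4/\beta$. Let $G\subseteq\mathrm{SU}(2)$ be the group of elements of norm one in $\F$. Fix a decomposition $\{1,\dots,r\}=B\sqcup F$ with $|B|=p$ and $|F|=q$.

For $j\in B$, let $E_j=\F\otimes_\R\C$ be even, with the Euclidean form and the action of $G$ by right multiplication. For $j\in F$, let $E_j=\C^2$ be odd, with the standard symplectic form and action of $G$. Then $E=\bigoplus_jE_j$ has a $G$-invariant supersymmetric form. We write $E^{k|l}$ for a space of this kind with $k$ bosonic and $l$ fermionic indices. Put
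\[
\theta_j=\tfrac12\sdim E_j=\begin{cases}\beta/2&j\in B,\\-1&j\in F,\end{cases}
\qquad n(k,l)=k-\tfrac2\beta l.
\]
The numbers in Equation \eqref{eq:gamma} are then $u_j=\theta_j\bigl(m_j-n(p_j,q_j)\bigr)$.

Let $M(E',E)$ be the super-vector space of $G$-equivariant linear maps, and let $*$ denote the adjoint. An entry between two bosonic indices lies in $\F\otimes\C$, and one between two fermionic indices in $\F'\otimes\C$; we take $\F$ and $\F'$ as real forms. A mixed entry lies in a space of dimension $0|2$. In all cases, $\sdim M(E_i,E_j)=\beta'\theta_i\theta_j$.

Let $W$ be the self-adjoint part of $M(E,E)$. The diagonal entries of its elements are scalars. Sorting the indices by parity, we write
\[
y=\begin{pmatrix}z&\zeta\\\zeta^*&w\end{pmatrix},\qquad
x=\begin{pmatrix}x_B&\alpha\\\alpha^*&x_F\end{pmatrix}.
\]
The real form of $W_{\bar0}$ is $\Herm(p,\F)\times\Herm(q,\F')$, and $\tr$ and $\det$ denote the trace and determinant of these Jordan algebras. The form $\pair xy=\frac12\str_E(xy)$ is non-degenerate on $W$. On $W_{\bar0}$, it equals $\frac\beta2\tr(x_Bz)-\tr(x_Fw)$. For $\beta=2$, restriction to one of the two weight spaces of $G$ identifies $W$ with $\C^{p|q\times p|q}$ and its supertrace form, which is the setting of Ref.~\cite{AS}.

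\subsection{The relevant superspaces}

Let $\Omega_B\subseteq\Herm(p,\F)$ and $\Omega_F\subseteq\Herm(q,\F')$ be the positive definite cones. We call $x$ \emph{positive} if its body lies in $\Omega_B\times\Omega_F$. Let
\[
\Sigma=\{w\in\Herm(q,\F')\otimes\C\mid\bar w=w^{-1}\}
\]
be the Shilov boundary, where the bar refers to the real form $\Herm(q,\F')$. For $\beta=2$, it is $\mathrm U(q)$. Define \emph{cs} manifolds $\Omega$ and $\cC$, with odd coordinates $\zeta$, over
\[
\Omega_0=\Omega_B\times\Sigma\quad\text{and}\quad\cC_0=\Omega_B\times(-\Omega_F).
\]
Let $d^*z$ and $d^*w$ be the invariant measures on the factors, with $\Sigma$ of volume one. On both superspaces, we use the density $|Dy|=c_0\,d^*z\,d^*w\,D\zeta\,J(y)$, where
\[
J(y)=\det(z)^q\det(w)^p\Bigl(\frac{\det(w-\zeta^*z^{-1}\zeta)}{\det w}\Bigr)^{\delta},\qquad\delta=n(p-1,q-1).
\]
On $\Omega$, this is the invariant Berezinian of Refs.~\cite{LSZ,AS}. The constant $c_0\neq0$ will be fixed in Theorem \ref{th:gamma}.

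If the leading principal minors of $z$ and of $w$ are invertible, then Gauss elimination in the order $1,\dots,r$ gives a unique decomposition $y=L\diag(t_j(y))L^*$, with $L$ lower unitriangular and $t_j(y)$ scalar. Let $\sigma=\diag(\sigma_j)$, where $\sigma_j$ is the sign of $\theta_j$. The \emph{conical superfunctions} are
\[
\Delta_\mm(y)=\prod_jt_j(y)^{\theta_jm_j}\quad(y\text{ positive}),\qquad
\Delta^\sigma_\mm(y)=\prod_j\bigl(\sigma_jt_j(y)\bigr)^{\theta_jm_j}\quad(y\text{ in }\cC).
\]
For a constant parameter, computing $\Ber_E(y)$ in two ways gives
\begin{equation}\label{eq:scalar}
\Delta_{(m,\dots,m)}(y)=\Ber_E(y)^{m/2}=\det(z)^{\beta m/2}\det(w-\zeta^*z^{-1}\zeta)^{-m}.
\end{equation}

The classical power functions are written $z^\bs=\prod_{j\in B}t_j(z)^{s_j}$ and $w^\bs=\prod_{j\in F}t_j(w)^{s_j}$. Gindikin's formula \cite[Section VII.1]{FK} states that
\begin{equation}\label{eq:gindikin}
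\int_{\Omega_B}d^*z\,z^\bs e^{-\tr(x_Bz)}=c\prod_{j\in B}\Gamma\bigl(s_j-\tfrac\beta2p_j\bigr)\,(x_B^{-1})^\bs,
\end{equation}
with absolute convergence if and only if $\re s_j>\frac\beta2p_j$ for all $j\in B$. The same holds for $\Omega_F$, with $\frac2\beta q_j$ in place of $\frac\beta2p_j$.

A tempered superdistribution $R$ on $W$ with support in $\overline{\cC_0}$ has a Laplace transform $\LT(R)(x)=\pair R{e^{-\pair x\cdot}}$ for positive $x$. It determines $R$, as one sees by expanding in $\alpha$ and applying the classical uniqueness theorem.

\subsection{Colour paths and the $Q$-morphism}

For $v$ in $M(E^{k|l},E)$, put $Q(v)=v\sigma v^*$, where $\sigma$ is the sign matrix of the colour space $E^{k|l}$. If $v_B$ and $v_F$ are the even blocks of the body of $v$, then the body of $Q(v)$ is $(v_Bv_B^*,-v_Fv_F^*)$. This lies in $\overline{\cC_0}$ and has norm comparable to $\|v_B\|^2+\|v_F\|^2$. Hence the pull-back $Q^\sharp$ is continuous on Schwartz spaces, and the push-forward $Q_\sharp$ is defined on tempered superdistributions.

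\begin{definition}
A \emph{colour path} is a sequence $\kk=(k_j,l_j)_{0\leq j\leq r}$ in $\N^2$ which starts at $(0,0)$ and increases weakly in both coordinates. An index $j$ is \emph{free} if $j\in B$ and $k_j>k_{j-1}$, or $j\in F$ and $l_j>l_{j-1}$. The path \emph{carries} $\mm\in\C^r$ if $m_j=n(k_j,l_j)$ for every index $j$ that is not free. It is \emph{ordinary} if $l_r=0$.
\end{definition}

The \emph{triangular path} $(p_{j+1},q_{j+1})$ has only free indices, so it carries every $\mm$. A parameter is admissible if and only if an ordinary path carries it. Indeed, by induction on $j$, the rule \eqref{eq:rule} produces the least such path whenever one exists.

Let $V_\kk\subseteq M(E^{k_r|l_r},E)$ consist of the matrices whose $j$th row uses only the first $k_j$ bosonic and the first $l_j$ fermionic colours. Normalise its flat Berezinian by $\int|Dv|\,e^{-\pair1{Q(v)}}=1$.

For free $j$, let $v_j^\circ$ be the entry of row $j$ in the $k_j$th bosonic colour if $j\in B$, and in the $l_j$th fermionic colour if $j\in F$. It is the top entry of its column, and it ranges over a Euclidean space of dimension $\beta_j=\beta$ or $\beta'$, respectively. If $\kk$ carries $\mm$, put $\varepsilon_j=\theta_j(m_j-n(k_j,l_j))$ and
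\[
\nu_{\kk,\mm}=|Dv|\prod_{j\text{ free}}\frac{\Gamma(\beta_j/2)}{\Gamma(\beta_j/2+\varepsilon_j)}\bigl(|\theta_j|\,|v_j^\circ|^2\bigr)^{\varepsilon_j}.
\]
Each factor is an entire function of $\varepsilon_j$ with values in the tempered distributions \cite[Chapter I, \S3]{GS}. It equals $1$ for $\varepsilon_j=0$.

\begin{proposition}\label{prop:lhs}
If $\kk$ carries $\mm$, then $\LT(Q_\sharp\nu_{\kk,\mm})(x)=\Delta_\mm(x^{-1})$.
\end{proposition}

\begin{proof}
Write $x=L^*\diag(a_j)L$ with $L$ lower unitriangular, so that $t_j(x^{-1})=a_j^{-1}$. The substitution $v\mapsto L^{-1}v$ preserves $V_\kk$, fixes the top entry of each column, and has Berezinian one. We may therefore assume that $x=\diag(a_j)$.

The integral now factorises over the entries. Row $j$ has superdimension $2\theta_jn(k_j,l_j)$, so without the weight it contributes $a_j^{-\theta_jn(k_j,l_j)}$. By polar coordinates and analytic continuation, the weight contributes the further factor $a_j^{-\varepsilon_j}$. The product is $\prod_ja_j^{-\theta_jm_j}$.
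\end{proof}

We regard $(k,l)\in\N^2$ as the box in row $k$ and column $l$. A \emph{diagram} is a subset of $\N^2$ that is closed under decreasing the coordinates; the finite ones are identified with partitions. A difference of diagrams is a \emph{horizontal} (\emph{vertical}) \emph{strip} if it has at most one box in each column (row). Define
\[
Y_j=\{(k,l)\in\N^2\mid\text{no path carrying $\mm$ has $k_j\leq k$ and $l_j\leq l$}\}.
\]
Let $\rho_j$ and $\rho_j'$ be the numbers of infinite rows and of infinite columns of this diagram. The triangular path shows that $\rho_j\leq p$ and $\rho_j'\leq q$. The diagrams can be computed recursively from $Y_0=\varnothing$.

\begin{lemma}\label{lem:strip}
$Y_j$ is the largest diagram containing $Y_{j-1}$ such that $Y_j\setminus Y_{j-1}$ has no box with $n(k,l)=m_j$ and is a horizontal strip for $j\in B$, a vertical strip for $j\in F$.
\end{lemma}

\begin{proof}
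Any initial segment of a path can be completed by free steps. Let $j\in B$; the other case is symmetric. If $(k,l)\notin Y_{j-1}$, then some path can be continued in the $j$th step to $(k+1,l)$, and also to $(k,l)$ if $n(k,l)=m_j$. So $Y_j$ has the stated properties.

Conversely, let a path carry $\mm$. The box $(k_j,l_j)$ is outside $Y_{j-1}$. Either $n(k_j,l_j)=m_j$, or $(k_j-1,l_j)$ is also a box outside $Y_{j-1}$. Hence no diagram with the stated properties contains $(k_j,l_j)$.
\end{proof}

\subsection{Statement of the Theorem}

Let $\mathscr E$ be the space of superfunctions whose coefficients are smooth in $(z,w)$, holomorphic in $w$ on a ball about $0$ containing $\Sigma$, and rapidly decreasing along $\overline{\Omega_B}$ with all derivatives, locally uniformly in $w$. For an ordinary path, the $w$-block of $Q(v)$ is nilpotent, so $Q^\sharp f$ is a Schwartz superfunction for $f\in\mathscr E$.

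We say that a Berezinian density $\omega$ on $\Omega$ \emph{represents} $R$ if, for all positive $x$, the coefficients of $\omega\,e^{-\pair x\cdot}$ are integrable and $\int_\Omega\omega\,e^{-\pair x\cdot}=\LT(R)(x)$. Finally, $[\,\cdot\,]_j$ denotes the submatrix formed by the indices $\leq j$.

\begin{theorem}[Superbosonisation identity]\label{th:main}
Let $\mm\in\C^r$.
\begin{enumerate}
\item The tempered superdistribution $R_\mm=Q_\sharp\nu_{\kk,\mm}$ does not depend on the path $\kk$ carrying $\mm$, and is entire in $\mm$. It is the push-forward under $Q$ of some tempered superdistribution on $M(E^{k|l},E)$ if and only if $(k,l)\notin Y_r$.
\item Its support is
\[
\bigl\{(z,w)\in\overline{\cC_0}\bigm|\rk[z]_j\leq\rho_j\text{ and }\rk[w]_j\leq\rho_j'\text{ for all }j\bigr\},
\]
and all these bounds are attained on a dense subset of it.
\item Some Berezinian density on $\Omega$ represents $R_\mm$ if and only if $\mm$ is admissible and $\re m_j>p_j$ for all $j\in B$. In this case, $\Delta_\mm$ extends to $\Omega$, the number $\Gamma_\Omega(\mm)$ is finite and non-zero, and
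\begin{equation}\label{eq:main}
\pair{\nu_{\kk,\mm}}{Q^\sharp f}=\frac1{\Gamma_\Omega(\mm)}\int_\Omega|Dy|\,\Delta_\mm(y)f(y)
\end{equation}
for all $f\in\mathscr E$ and all ordinary paths $\kk$ carrying $\mm$.
\end{enumerate}
\end{theorem}

The main theorem of Ref.~\cite{AS} is Equation \eqref{eq:main} for $\beta=2$ and $m_j=k_j=n\geq p$.

\begin{proof}
The first assertion of (i) follows from Proposition \ref{prop:lhs} and the injectivity of $\LT$; the triangular path shows that $R_\mm$ is entire. If $(k,l)\notin Y_r$, then some path carrying $\mm$ has $V_\kk\subseteq M(E^{k|l},E)$. The converse, and item (ii), are proved in Section \ref{sec:support}.

We turn to (iii). Suppose that $\omega$ represents $R_\mm$. As $\Sigma$ is compact, $\Delta_\mm(x^{-1})$ extends to an entire function of $x_F$. Under $(x_B,\alpha,x_F)\mapsto(x_B,t\alpha,t^2x_F)$, $t>0$, it is multiplied by a fixed power of $t$. So its coefficients with respect to $\alpha$ are entire and homogeneous in $x_F$, and are thus polynomials of bounded degree. It follows that all monomials in $w$ of high degree annihilate $R_\mm$, and that $w=0$ on the support. By (ii), $\rho_r'=0$. Hence $(k,0)\notin Y_r$ for some $k$, and $\mm$ is admissible. This argument applies equally with any compact set in place of $\Sigma$.

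Next, take $\alpha=0$ and $x_F=1$, and integrate out $\zeta$ and $w$. We obtain an absolutely convergent integral
\[
\int_{\Omega_B}d^*z\,\phi(z)\,e^{-\frac\beta2\tr(x_Bz)}=(x_B^{-1})^{\beta\mm_B/2},\qquad\mm_B=(m_j)_{j\in B}.
\]
By uniqueness of Laplace transforms, $\phi$ is relatively invariant under the triangular group, which is transitive on $\Omega_B$. So $\phi$ is a non-zero multiple of $z^{\beta\mm_B/2}$, and the convergence criterion for Equation \eqref{eq:gindikin} gives $\re m_j>p_j$ for $j\in B$.

Conversely, assume these inequalities, and let an ordinary path carry $\mm$. Then $k_j\geq p_{j+1}$ by induction, since for $j\in B$ either $k_j>k_{j-1}$ or $k_j=m_j>p_j$. Thus $1-u_j\geq1$ for $j\in F$ and $\re u_j>0$ for $j\in B$, so $\Gamma_\Omega(\mm)$ is finite and non-zero.

By Lemma \ref{lem:form} and Theorem \ref{th:gamma} below, $\Delta_\mm$ extends to $\Omega$, and the integral in Equation \eqref{eq:main} is a finite sum of absolutely convergent terms
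\[
\int_{\Omega_B}d^*z\,z^{\beta\mm_B/2}\,\psi(b)\int_\Sigma d^*w\,h(w)f_I(z,w).
\]
Here, $f_I$ is a coefficient of $f$, $\psi$ is a polynomial in the Cholesky factor $b$ of $z$, and $h\in\C[w,\det(w)^{-1}]$ is homogeneous. Since $\Sigma$ is invariant under multiplication by phases, the inner integral sees only one homogeneous Taylor component of $f_I$ at $w=0$. The right-hand side of Equation \eqref{eq:main} is therefore given by a tempered superdistribution supported in $\overline{\Omega_B}\times\{0\}$. By Theorem \ref{th:gamma}, its Laplace transform is $\Delta_\mm(x^{-1})$, so it equals $R_\mm$. This proves Equation \eqref{eq:main} for $f$ compactly supported in $z$. The general case follows by cutting off in $z$ and passing to the limit.
\end{proof}

\subsection{Two consequences}

Let an ordinary path carry $\mm$. Recursively, call $j\in B$ \emph{redundant} if $k_j$ equals the number of non-redundant bosonic indices less than $j$. A tilde marks the objects obtained by deleting the redundant indices.

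Let $h=(h_{ji})$ have entries in $\F$, where $j$ is redundant, $i\in\tilde B$, and $h_{ji}=0$ for $i>j$. Normalise the Lebesgue measure by $\int dh\,e^{-\frac\beta2\tr(hh^*)}=1$. Given $\tilde y$, with Cholesky decomposition $\tilde z=\tilde b\tilde b^*$, let $g_h$ be the matrix in $M(\tilde E,E)$ whose non-redundant rows form the identity and whose redundant rows are $h\tilde b^{-1}$.

\begin{corollary}\label{cor:boundary}
For every admissible $\mm$ and $f\in\mathscr E$,
\[
\pair{\nu_{\kk,\mm}}{Q^\sharp f}=\frac1{\Gamma_{\tilde\Omega}(\tilde\mm)}\int_{\tilde\Omega}|D\tilde y|\,\Delta_{\tilde\mm}(\tilde y)\int dh\,f(g_h\tilde yg_h^*).
\]
The integral converges absolutely if $\re m_j>\tilde p_j$ for all $j\in\tilde B$, in particular if $m_j=k_j$ for all $j$. Otherwise, the right-hand side is understood by analytic continuation in the $m_j$ with free $j$.
\end{corollary}

\begin{proof}
By induction, $k_j\geq\#\{i\in\tilde B\mid i\leq j\}$. So a redundant index has $k_j=k_{j-1}$ and is not free, and the remaining $k_j$ form a path carrying $\tilde\mm$, with the same weights. Also, $k_j>\tilde p_j$ for $j\in\tilde B$, so the inequalities are automatic for the indices that are not free. They imply absolute convergence and holomorphy by the substitution $\tilde\zeta=\tilde b\xi$ of Lemma \ref{lem:form}, under which $g_h\tilde yg_h^*$ becomes polynomial in $(\tilde b,h,\xi,w)$.

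It now suffices to treat the case $\re m_j\geq k_j$, in which the weights are functions. For almost all $v$, the rows indexed by $\tilde B$ are linearly independent. Write them as $\tilde be$, where $e$ has orthonormal rows $e_i$. For redundant $j$, the $e_i$ with $i<j$ form an orthonormal basis of $\F^{k_j}$, so we may substitute $\sum_ih_{ji}e_i$ for row $j$. Then $v=g_h\tilde v$ and $Q(v)=g_hQ(\tilde v)g_h^*$. Apply Equation \eqref{eq:main} to $\chi(\tilde z)\int dh\,f(g_h\tilde yg_h^*)$, where $\chi$ is smooth with compact support in the open cone. As $\chi$ increases to $1$, dominated convergence applies on both sides.
\end{proof}

\begin{corollary}\label{cor:minors}
Let $m_1\leq\dots\leq m_r$ be in $\N$, with $m_j>p_j$ for $j\in B$. Let $H\in\Herm(m_r,\F)$ be random, with density proportional to $e^{-\beta\tr(H^2)/4}$. For $x=\diag(x_j)$ with $\re x_j>0$,
\[
\mathbb E\prod_{j=1}^r\det\bigl(x_j-i[H]_{m_j}\bigr)^{-\theta_j}
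=\frac1{\Gamma_\Omega(\mm)}\int_\Omega|Dy|\,\Delta_\mm(y)\,e^{-\pair xy-\frac12\pair yy},
\]
where the principal branch is taken for each eigenvalue.
\end{corollary}

\begin{proof}
Take the path $(m_j,0)$. Integrating row by row, the product on the left equals $\int|Dv|\,e^{-\pair x{vv^*}+i\pair H{v^*v}}$. Averaging over $H$ replaces the second term of the exponent by $-\frac12\pair{v^*v}{v^*v}=-\frac12\pair{vv^*}{vv^*}$. Now apply Equation \eqref{eq:main}.
\end{proof}

\section{Laplace transforms of conical superfunctions}\label{sec:laplace}

On $\cC$, triangular coordinates are global, and the Laplace transform is easy to find. We compute it there and then transfer the result to $\Omega$. Put
\[
\mathcal D=\{\mm\in\C^r\mid\re m_j>p_j\text{ for all }j\in B\}.
\]

\subsection{The form of the integrand}

\begin{lemma}\label{lem:form}
There are even integers $N_j$, $j\in F$, independent of $\mm$, with the following properties. With $s_j=-m_j-N_j$, the superfunction $P_\mm(y)=\Delta_\mm(y)J(y)w^{-\bs}$ is polynomial in $w$, and $\Delta^\sigma_\mm J=P_\mm\cdot(-w)^\bs$ on $\cC$. For each monomial $\zeta^I$,
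\[
\int D\zeta\,\zeta^IP_\mm(y)=z^{\beta\mm_B/2}\cdot(\text{a polynomial in }b,w,\mm),
\]
where $z=bb^*$ and $b$ is lower triangular with positive diagonal.
\end{lemma}

\begin{proof}
Put $\zeta=b\xi$, so that $D\zeta=\det(z)^{-q}D\xi$ and
\[
y=gy_0g^*,\qquad g=\begin{pmatrix}b&0\\0&1\end{pmatrix},\qquad y_0=\begin{pmatrix}1&\xi\\\xi^*&w\end{pmatrix}.
\]
The matrix $g$ is lower triangular in the order $1,\dots,r$. Therefore $\Delta_\mm(y)=z^{\beta\mm_B/2}\Delta_\mm(y_0)$, and moreover $J(y)=\det(z)^qJ(y_0)$.

We have $t_j(y_0)=1+\eta_j$ for $j\in B$ and $t_j(y_0)=t_j(w)(1+\eta_j)$ for $j\in F$. The $\eta_j$ are nilpotent and rational in $w$, and their denominators are products of leading principal minors. The binomial series for $(1+\eta_j)^{\theta_jm_j}$ terminates, is polynomial in $m_j$, and is the same for $\Delta_\mm$ and $\Delta_\mm^\sigma$. Choose $w^{\mathbf N}$ to be a high even power of the product of the leading principal minors. It clears all denominators, including those of $J(y_0)$, and is unchanged by $w\mapsto-w$.
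\end{proof}

\subsection{The real cone}

\begin{proposition}\label{prop:cone}
If all $\re u_j$ are sufficiently large, then for Schwartz $f$,
\[
\int_\cC|Dy|\,\Delta^\sigma_\mm(y)f(y)=c\prod_{j=1}^r|\theta_j|^{-u_j}\Gamma(u_j)\,\pair{R_\mm}f.
\]
\end{proposition}

\begin{proof}
For the triangular path, $V_\kk$ is the space of lower triangular matrices in $M(E,E)$, the $v_j^\circ$ are the diagonal entries, and $\beta_j/2+\varepsilon_j=u_j$. Right multiplication of a column by an element of norm one in $\F$ or $\F'$ preserves $Q$ and $|Dv|$. So polar coordinates give
\begin{equation}\label{eq:bartlett}
\int_{\tau_j>0}\prod_j\tau_j^{2u_j-1}d\tau_j\int|Dg'|\,f(Q(g))=c\prod_j|\theta_j|^{-u_j}\Gamma(u_j)\,\pair{R_\mm}f,
\end{equation}
where $g=\diag(\tau_j)+g'$ and $g'$ is strictly lower triangular.

The map $g\mapsto y=g\sigma g^*$ is an isomorphism onto $\cC$, with $t_j(y)=\sigma_j\tau_j^2$. For $i\geq j$, the entry $y_{ij}$ is $\sigma_j\tau_jg_{ij}$ plus a function of the earlier columns of $g$. Hence the Berezinian of this map is $c\prod_j\tau_j^{1+d_j}$, where $d_j=\sum_{i>j}\beta'\theta_i\theta_j$. For either parity of $j$,
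\[
2+\sum_{i\neq j}\beta'\theta_i\theta_j=2\theta_j\delta,\qquad\sum_{i<j}\beta'\theta_i\theta_j=2\theta_jn(p_j,q_j).
\]
The measures $d^*z$ and $d^*w$ have Lebesgue densities $\det(z)^{-1-\beta(p-1)/2}$ and $\det(-w)^{-1-\beta'(q-1)/2}$. By the determinant formula behind Equation \eqref{eq:scalar}, $|Dy|$ is therefore $c\,\Delta^\sigma_{(-\delta,\dots,-\delta)}$ times the flat Berezinian. So in the pull-back of $|Dy|\,\Delta_\mm^\sigma$, the exponent of $\tau_j$ is
\[
1+d_j+2\theta_j(m_j-\delta)=2u_j-1.
\]
This proves the assertion for $f$ compactly supported in $\cC_0$.

It remains to exclude boundary terms. Let $f$ have compact support in $W$. Take a smooth function $\chi$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\chi_\epsilon=\chi(\det(z)\det(-w)/\epsilon)$. The assertion holds for $\chi_\epsilon f$. As $\epsilon\to0$, the integral over $\cC$ tends to that of $f$, since it converges absolutely by Lemma \ref{lem:form}. On the other hand, $Q^\sharp(\det(z)\det(-w))$ is $\prod_j\tau_j^2$ plus a nilpotent polynomial, and there are $2pq$ odd variables. So the coefficients of $Q^\sharp((1-\chi_\epsilon)f)$ are $O(\epsilon^{-pq})$ and are supported in a fixed compact set, within the region $\prod_j\tau_j^2\leq2\epsilon$. Their contribution to Equation \eqref{eq:bartlett} tends to zero if all $2\re u_j-1>2pq$. Finally, both sides of the assertion are continuous on the Schwartz space.
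\end{proof}

\begin{remark}\label{rem:contour}
Equation \eqref{eq:bartlett} yields a convergent formula for \emph{every} $\mm$, with the same integrand on a deformed cycle. Let $f$ be entire, with $f(Q(g))$ rapidly decreasing uniformly for $|\operatorname{Im}\tau_j|\leq2$. The integral over $g'$ is even in each $\tau_j$. Replacing the half-line $\tau_j>0$ by the line $\R+i$ therefore replaces $\Gamma(u_j)$ by
\[
(1-e^{2\pi iu_j})\Gamma(u_j)=-2\pi i\,e^{i\pi u_j}/\Gamma(1-u_j),
\]
and the resulting identity continues to all $u_j\in\C$. If this is done exactly for the $j$ with $\re u_j\leq0$, then the constant is finite and non-zero.
\end{remark}

\subsection{The compact cycle and the gamma function}

For $\bs\in\C^F$, put
\[
\gamma(\bs)=\prod_{j\in F}\Gamma\bigl(s_j-\tfrac2\beta q_j\bigr),\qquad
\gamma^\circ(\bs)=\prod_{j\in F}\frac{\Gamma(1+\frac2\beta q_j)}{\Gamma(1-s_j+\frac2\beta q_j)}.
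\]
For a polynomial $P$ in $w$, let $P(\partial)$ be the constant coefficient operator in $x_F$ with $P(\partial)e^{\tr(x_Fw)}=P(w)e^{\tr(x_Fw)}$. Differentiating Gindikin's formula gives, for large $\re s_j$,
\begin{equation}\label{eq:open}
\int_{-\Omega_F}d^*w\,P(w)(-w)^\bs e^{\tr(x_Fw)}=c\,\gamma(\bs)\,P(\partial)(x_F^{-1})^\bs.
\end{equation}

\begin{lemma}\label{lem:compact}
If $\bs\in\mathbb Z^F$ and $P(w)w^\bs\in\C[w,\det(w)^{-1}]$, then for $x_F\in\Omega_F$,
\[
\int_\Sigma d^*w\,P(w)w^\bs e^{\tr(x_Fw)}=\gamma^\circ(\bs)\,P(\partial)(x_F^{-1})^\bs.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $I(P,\bs)$; it is entire in $\bs$. If $\mathbf n$ is a partition, then $w^{\mathbf n}$ is a polynomial. By the reflection formula,
\[
\gamma^\circ(\bs+\mathbf n)/\gamma^\circ(\bs)=(-1)^{|\mathbf n|}\gamma(\bs+\mathbf n)/\gamma(\bs).
\]
So Equation \eqref{eq:open} implies $I(Pw^{\mathbf n},\bs)=I(P,\bs+\mathbf n)$ for all $\bs$. Any two integer vectors arise from a common one by adding partitions. Hence, for integral $\bs$, $I(P,\bs)$ depends only on the rational function $Pw^\bs$.

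We may thus assume that $w^\bs=\det(w)^{-N}$ with $N\in\N$, and then, by differentiation, that $P=1$. The maximal compact subgroup of the complex structure group is transitive on $\Sigma$ and acts on $\det$ by a character \cite[Chapter X]{FK}. So the integral, an entire function of $x_F$, is a constant multiple of $\det(x_F)^N$ on $\Sigma$, and hence everywhere. The right-hand side is such a multiple as well. Applying $\det(\partial)^N$ at $x_F=0$ gives $1$ on the left, and $I(1,0)=1$ on the right.
\end{proof}

\begin{theorem}\label{th:gamma}
Let $\mm\in\mathcal D$ be admissible. As functions of $w$, the coefficients of $\Delta_\mm$ lie in $\C[w,\det(w)^{-1}]$. For a suitable choice of $c_0$, independent of $\mm$,
\[
\int_\Omega|Dy|\,\Delta_\mm(y)\,e^{-\pair xy}=\Gamma_\Omega(\mm)\,\Delta_\mm(x^{-1})
\]
for all positive $x$, where $\Gamma_\Omega$ is given by Equation \eqref{eq:gamma}.
\end{theorem}

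\begin{proof}
For an ordinary path, the $w$-block of $Q(v)$ is nilpotent. By Proposition \ref{prop:lhs}, $\Delta_\mm(x^{-1})$ is therefore polynomial in $x_F$ and $\alpha$, with coefficients smooth in $x_B$. Put $x=y^{-1}$. Its entries are polynomial in $z^{-1}$, $w^{-1}$ and $\zeta$, and $x_B-z^{-1}$ is nilpotent. This proves the first assertion.

For \emph{arbitrary} $\mm\in\mathcal D$, with $\bs$ as in Lemma \ref{lem:form}, define
\[
\Psi_\mm(x)=\int_{\Omega_B}d^*z\int D\zeta\,\bigl(e^{-\pair xy}\bigr)\big|_{w=0}\;P_\mm(z,\zeta,\partial)(x_F^{-1})^\bs.
\]
By that lemma, $\Psi_\mm(x)$ converges absolutely and is holomorphic on $\mathcal D$. For large $\re u_j$, Proposition \ref{prop:cone} and Equation \eqref{eq:open} give
\[
\gamma(\bs)\,\Psi_\mm(x)=c\prod_{j=1}^r|\theta_j|^{-u_j}\Gamma(u_j)\,\Delta_\mm(x^{-1}).
\]
For $j\in F$, we have $s_j-\frac2\beta q_j=u_j-M_j$ with the fixed integer $M_j=p_j+N_j$, and
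\[
\frac{\Gamma(u_j)}{\Gamma(u_j-M_j)\,\Gamma(1-u_j+M_j)}=\frac{(-1)^{M_j}}{\Gamma(1-u_j)}.
\]
Consequently,
\[
\gamma^\circ(\bs)\,\Psi_\mm(x)=c\,\Gamma_\Omega(\mm)\,\Delta_\mm(x^{-1}).
\]
Both sides are holomorphic on $\mathcal D$, so this holds throughout $\mathcal D$. If $\mm$ is admissible, then Lemma \ref{lem:compact} applies to each coefficient of $\Delta_\mm J=P_\mm w^\bs$. It shows that the integral over $\Omega$ is $c_0\gamma^\circ(\bs)\Psi_\mm(x)$. We take $c_0=c^{-1}$.
\end{proof}

\begin{remark}
For $\beta=2$ and $B=\{1,\dots,p\}$, Equation \eqref{eq:gamma} becomes
\[
\Gamma_\Omega(\mm)=\prod_{j=1}^p\Gamma(m_j-j+1)\prod_{k=1}^q\Gamma(m_{p+k}-p+k)^{-1}.
\]
Up to normalisation, this agrees with the formula in the arXiv version of Ref.~\cite{AS} when $m_{p+1}=\dots=m_{p+q}$, which is all that their main theorem needs. In general, that formula has to be corrected, because its derivation identifies $\Delta_\mm(w)^{-1}$ with $\Delta_\mm(w^{-1})$. For $p=0$, $q=2$ and $\mm=(0,1)$, it gives $1$, whereas the integral is $\int_{\mathrm U(2)}d^*w\,\overline{w_{22}}\,e^{\tr w}=\frac12$.
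\end{remark}

\section{Supports of Riesz superdistributions}\label{sec:support}

Colour paths bound the support from above. For the lower bound, we exhibit non-zero moments. Let $W_j$ be the space attached to $E_1\oplus\dots\oplus E_j$, and regard polynomials on $W_j$ as polynomials on $W$ by $y\mapsto[y]_j$. We use the decomposition $\cP(W_j)=\bigoplus_\lambda\cP_\lambda(W_j)$ of the polynomial algebra from Appendix \ref{app:poly}.

\subsection{Integrating out one flavour}

Define a functional on $\cP(W_j)$ by
\[
\mathsf E_j(P)=\pair{R_{(m_1,\dots,m_j)}}{P\,e^{-\pair1\cdot}}.
\]
A linear map on $\cP(W_j)$ is specified by its effect on the formal series $e^{-\pair X\cdot}$ in $X$. Split off the last index, writing $X=\left(\begin{smallmatrix}X'&\eta\\\eta^*&a\end{smallmatrix}\right)$. For $m\in\C$, define $\mathsf K_m:\cP(W_j)\to\cP(W_{j-1})$ by
\[
\mathsf K_m\bigl(e^{-\pair X\cdot}\bigr)=(1+a)^{-\theta_jm}\,e^{-\pair{X'-\eta(1+a)^{-1}\eta^*}{\,\cdot\,}}.
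\]
This map is polynomial in $m$ in each degree, and equivariant under $y\mapsto gyg^*$ for $g$ acting on the first $j-1$ indices. It is $\cP(W_{j-1})$-linear, since $X'$ enters only through the factor $e^{-\pair{X'}\cdot}$.

For positive $x=\left(\begin{smallmatrix}x'&\eta\\\eta^*&x_{jj}\end{smallmatrix}\right)$, we have $[x^{-1}]_{j-1}=(x'-\eta x_{jj}^{-1}\eta^*)^{-1}$ and $t_j(x^{-1})=x_{jj}^{-1}$. Comparing Taylor series of Laplace transforms at $x'\oplus1$, we obtain
\begin{equation}\label{eq:tower}
\pair{R_{(m_1,\dots,m_j)}}{P\,e^{-\pair{x'\oplus1}\cdot}}=\pair{R_{(m_1,\dots,m_{j-1})}}{(\mathsf K_{m_j}P)\,e^{-\pair{x'}\cdot}}.
\end{equation}
In particular, $\mathsf E_j=\mathsf E_{j-1}\circ\mathsf K_{m_j}$.

\begin{lemma}\label{lem:K}
Let $\mu\subseteq\lambda$ be partitions. Suppose that $\lambda\setminus\mu$ has no box with $n(k,l)=m$ and is a horizontal strip for $j\in B$, a vertical strip for $j\in F$. Then $\mathsf K_m\cP_\lambda(W_j)\supseteq\cP_\mu(W_{j-1})$.
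\end{lemma}

\begin{proof}
For any $E$, define an operator $\mathsf G_m$ on $\cP(W)$ by
\[
\mathsf G_m\bigl(e^{-\pair X\cdot}\bigr)(y)=\Ber_E(1+yX)^{-m/2}.
\]
By Equation \eqref{eq:scalar} and Proposition \ref{prop:lhs},
\begin{equation}\label{eq:G}
\pair{R_{(m,\dots,m)}}{P\,e^{-\pair x\cdot}}=\Ber_E(x)^{-m/2}\,(\mathsf G_mP)(x^{-1}).
\end{equation}
The operator $\mathsf G_m$ is even and equivariant, so it acts on $\cP_\lambda$ by a scalar $(m)_\lambda$. It commutes with restriction to corners, as defined in Appendix \ref{app:poly}. So the scalar does not depend on $E$, and we may compute it for a large purely bosonic $E$. There, $R_{(m,\dots,m)}$ is a multiple of $\det(z)^{\beta m/2}d^*z$ for large $\re m$. Taking $P=z^\lambda$ and $x=1$, Gindikin's formula yields the usual generalised Pochhammer symbol \cite[Chapter XI]{FK}, in the form
\[
(m)_\lambda=\prod_{(k,l)\in\lambda}\bigl(m-n(k,l)\bigr).
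\]

Equations \eqref{eq:tower} and \eqref{eq:G} give $(\mathsf G_mP)(y'\oplus1)=(\mathsf G_m\mathsf K_mP)(y')$. Let $P\in\cP_\lambda(W_j)$, and let $\mathrm{pr}_\mu$ be the projection onto $\cP_\mu(W_{j-1})$. For generic $m$, we may divide by $(m)_\mu$ to find
\[
\mathrm{pr}_\mu\mathsf K_mP=\prod_{(k,l)\in\lambda\setminus\mu}\bigl(m-n(k,l)\bigr)\,\mathrm{pr}_\mu P(\,\cdot\oplus1).
\]
Both sides are polynomial in $m$, so this holds for all $m$. Under our hypothesis, the product is non-zero. By Lemma \ref{lem:poly}(iii), the submodule $\mathsf K_m\cP_\lambda(W_j)$ projects onto $\cP_\mu(W_{j-1})$. As the decomposition is multiplicity free, it contains that summand.
\end{proof}

We write $(a^b)$ for the rectangle with $b$ rows of length $a$. Products of subspaces denote linear spans of products. Put
\[
\cI_j=\cP_{((q+1)^{\rho_j})}(W_j)\cdot\cP_{((\rho_j')^{p+1})}(W_j).
\]

\begin{proposition}\label{prop:moments}
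For every $N\in\N$ and every partition $\kappa\subseteq Y_j$, the functional $\mathsf E_j$ is non-zero on $\cP_\kappa(W_j)\,\cI_j^N\cdots\cI_1^N$.
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$, the space consists of the constants and $\mathsf E_0(1)=1$. Let $j\geq1$. By Lemma \ref{lem:poly}(ii), $\cP_\kappa(W_j)\cI_j^N$ contains $\cP_\lambda(W_j)$, where $\lambda$ arises from $\kappa$ by repeatedly lengthening the first $\rho_j$ rows and the first $\rho_j'$ columns. These rows and columns lie entirely in $Y_j$, so $\lambda\subseteq Y_j$.

Put $\mu=\lambda\cap Y_{j-1}$. Then $\lambda\setminus\mu\subseteq Y_j\setminus Y_{j-1}$, so by Lemma \ref{lem:strip}, the hypothesis of Lemma \ref{lem:K} holds for $m=m_j$. Since $\mathsf K_{m_j}$ is $\cP(W_{j-1})$-linear, the image of our space contains $\cP_\mu(W_{j-1})\,\cI_{j-1}^N\cdots\cI_1^N$. By induction, $\mathsf E_{j-1}$ is non-zero there.
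\end{proof}

\subsection{Completion of the proof of the Theorem}

\begin{proof}[Proof of the converse in Theorem \ref{th:main}(i)]
Suppose that $R_\mm$ is a push-forward from $M(E^{k|l},E)$. By Lemma \ref{lem:poly}(i), it is annihilated by $\cP_\kappa(W)$ for $\kappa=((l+1)^{k+1})$. Proposition \ref{prop:moments} with $N=0$ gives $\kappa\not\subseteq Y_r$, that is, $(k,l)\notin Y_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $Z$ be the set in the statement, and let $Z^\circ\subseteq Z$ be the subset on which all the bounds are attained. For each $j$, there is an $l$ with $(\rho_j,l)\notin Y_j$. So some path carrying $\mm$ has $k_j\leq\rho_j$. On the image of its space $V_\kk$, we have $\rk[z]_j\leq\rho_j$. The same argument applies to $w$, and $\supp R_\mm\subseteq Z$.

Suppose that the support does not meet $Z^\circ$. At a point of the support, choose $j$ such that $k=\rk[z]_j<\rho_j$ or $l=\rk[w]_j<\rho_j'$. The leading block $([z]_j,[w]_j)$ is of the form $Q(v)$ with $k|l$ colours, where $k\leq p$ and $l\leq q$. By Lemma \ref{lem:poly}(i), all elements of $\cI_j$ have value zero at this point. Thus all elements of $\cI=\cI_r\cdots\cI_1$ have value zero on the whole support.

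Being tempered, $R_\mm$ has finite order. A distribution of order $M$ annihilates the test functions whose derivatives up to order $M$ vanish on its support \cite[Theorem 2.3.3]{Hor}. Applying this to each coefficient of $R_\mm$, we find that $\cI^NR_\mm=0$ for large $N$. This contradicts Proposition \ref{prop:moments}, so the support meets $Z^\circ$.

Let $T$ be the group of ordinary lower triangular matrices in $M(E,E)$ with positive diagonal, acting by $y\mapsto gyg^*$. The Laplace transform shows that $R_\mm$ is relatively invariant under $T$, so its support is $T$-invariant. By Cholesky elimination, each $T$-orbit in $\overline{\cC_0}$ contains a diagonal matrix with entries in $\{0,\sigma_j\}$, which is determined by the ranks of the leading blocks. Hence $Z^\circ$ is a single orbit, and it lies in the support.

Finally, by Gram--Schmidt, $Z$ is the image under $Q$ of the body of $V_\kk$ for $\kk=(\rho_j,\rho_j')$. The preimage of $Z^\circ$ in this real vector space is Zariski open and non-empty. So $Z^\circ$ is dense in $Z$, and $\supp R_\mm=Z$.
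\end{proof}

\begin{remark}
Let $\mm=(m,\dots,m)$. If $m=n(k,l)$ has no solution in $\N^2$, then the support is all of $\overline{\cC_0}$. Otherwise, it is given by $\rk z\leq k$ and $\rk w\leq l$, where $(k,l)$ is the least solution. Indeed, an initial segment of a path carrying $\mm$ either has only free steps or passes through a solution.
\end{remark}

\appendix

\section{Polynomials on $W$}\label{app:poly}

Decomposing $E$ under $G$ identifies $W$ with
\[
S^2(\C^{p|2q}),\qquad\C^{p|q}\otimes\C^{p|q},\qquad\textstyle\bigwedge^2(\C^{2p|q})
\]
for $\beta=1,2,4$. The Lie superalgebra $M(E,E)$ is $\mathfrak{gl}(p|2q)$, $\mathfrak{gl}(p|q)\times\mathfrak{gl}(p|q)$ or $\mathfrak{gl}(2p|q)$, respectively. The classical plethysm and Cauchy formulae give $\cP(W)=\bigoplus_\lambda\cP_\lambda(W)$. Here, $\cP_\lambda$ is the Schur functor $S_{2\lambda}$, $S_\lambda\otimes S_\lambda$ or $S_{\lambda\cup\lambda}$, applied to the duals of the natural modules. We write $\lambda+\mu$ for the partition obtained by adding rows, and $\lambda\cup\mu$ for that obtained by adding columns.

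By Refs.~\cite{BR,CW}, $\cP_\lambda(W)\neq0$ if and only if $\lambda_{p+1}\leq q$, and the non-zero summands are simple and pairwise non-isomorphic. For $q=0$, $\cP_\lambda$ is the module generated by $z^\lambda$ \cite[Chapter XI]{FK}. Parity reversal transposes Schur functors, so for $p=0$, it is the module generated by $w^{\lambda'}$, where $\lambda'$ is the transposed partition.

Since Schur functors are natural, pull-back along $y'\mapsto gy'g^*$ preserves the label $\lambda$, for any $S$-valued point $g$ of $M(E',E)$. If $E'$ is the sum of some of the $E_j$ and $g$ is the inclusion, we call $W'$ a \emph{corner} of $W$. Restriction then maps $\cP_\lambda(W)$ onto $\cP_\lambda(W')$.

\begin{lemma}\label{lem:poly}
\leavevmode
\begin{enumerate}
\item If $\lambda_{k+1}>l$, then $Q^\sharp\cP_\lambda(W)=0$ on $M(E^{k|l},E)$.
\item The product $\cP_\lambda\cP_\mu$ contains $\cP_{\lambda+\mu}$ and $\cP_{\lambda\cup\mu}$.
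\item Let $\mu\subseteq\lambda$, with $\lambda\setminus\mu$ a horizontal strip for $j\in B$ and a vertical strip for $j\in F$. Then the image of $\cP_\lambda(W_j)$ under $P\mapsto P(\,\cdot\oplus1)$ contains $\cP_\mu(W_{j-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from naturality, since $Q(v)=v\sigma v^*$ and $\cP_\lambda=0$ for the space attached to $E^{k|l}$.

In (ii) and (iii), the space in question is a submodule, and hence a sum of some of the simple summands. Its formation commutes with restriction to corners of $W$, respectively of $W_{j-1}$. So we may first adjoin many indices of both parities. It then suffices to find the required summand in one corner where that summand is non-zero.

For (ii), use $z^\lambda z^\mu=z^{\lambda+\mu}$ in a large bosonic corner, and $w^{\lambda'}w^{\mu'}=w^{(\lambda\cup\mu)'}$ in a large fermionic corner.

For (iii) with $j\in B$, take a large bosonic corner. The zonal polynomial in $\cP_\lambda$ is the Jack polynomial $P_\lambda$, of parameter $2/\beta$, in the eigenvalues. The branching rule states that $P_\lambda(x_1,\dots,x_N,1)=\sum_\mu\psi_{\lambda/\mu}P_\mu(x_1,\dots,x_N)$, with $\psi_{\lambda/\mu}>0$ for every horizontal strip \cite[Chapter VI, \S\S7 and 10]{Mac}. This proves the claim. For $j\in F$, apply the same rule to $\lambda'$ and $\mu'$ in a large fermionic corner.
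\end{proof}

\end{document}
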